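\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\ctens}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\dist}{dist}

\title{The Cartan--Serre criterion for rigid Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the converse of Kiehl's Theorem B. A separated rigid space without boundary, countable at infinity, is Stein as soon as the first cohomology of every coherent ideal sheaf vanishes. It is even enough that analytic functions extend from closed subspaces. For spaces with boundary, we show that the acyclicity of all coherent sheaves implies holomorphic convexity and persists under every extension of the ground field.
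\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the criterion of Cartan and Serre, a complex space $X$ is Stein if and only if $H^1(X,\cI)=0$ for all coherent ideal sheaves $\cI$. Over a non-archimedean field $k$, Kiehl \cite{Kie67} defined Stein spaces by means of affinoid exhaustions and proved that their coherent sheaves are acyclic. The converse is more delicate. Liu \cite{Liu88,Liu90} found quasi-compact spaces that have acyclic coherent sheaves but are not affinoid, and he characterized the quasi-compact spaces with acyclic coherent sheaves. For spaces that are not quasi-compact, the best result is due to Maculan and Poineau \cite{MP21}. They show that $X$ is Stein if all coherent sheaves on $X_L$ are acyclic \emph{for every complete extension $L/k$} (see Theorem \ref{thm MP} below). The same hypothesis appears in the later work \cite{Bie25}. To our knowledge, it has remained open whether the cohomology of $X$ itself suffices.

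Our first goal is to show that it does for spaces without boundary, and that only the first cohomology group is needed. Throughout, $k$ is complete and non-trivially valued, and rigid spaces are separated and countable at infinity.

\begin{introthm}[Theorem \ref{thm main}]\label{intro1}
For a rigid space $X$ over $k$ without boundary, the following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $X$ is Stein.
\item $H^1(X,\cI)=0$ for every coherent ideal sheaf $\cI\subseteq\cO_X$.
\item The map $\cO(X)\to\cO(Y)$ is surjective for every closed subspace $Y\subseteq X$.
\end{enumerate}
\end{introthm}

There is no assumption on the singularities or the dimension of $X$, and $k$ need not be perfect. Condition (iii) is the analytic counterpart of the affineness criterion of Goodman and Landman \cite[Proposition 3.13]{GL73}.

The complex proof fails for the following reason. If a holomorphically convex hull is not compact, it contains a discrete sequence of points, and one wants a function that is unbounded on this sequence. In a non-archimedean space the sequence may consist of non-rigid points, and then it is not cut out by a coherent ideal. The points become rigid over a larger field, but it is not clear that (ii) or (iii) survives the extension. We show instead that, away from a hypersurface, the hull of a compact set is approximated by \emph{rigid} points in the hull of a slightly larger one (Theorem \ref{thm density}). The proof is a dimension count. If $X$ has dimension $d$, then on a compact set its functions are approximated up to $2^{-n}$ by a space of dimension $O(n^d)$. If a piece of the hull stayed away from rigid values of some coordinate, then rational functions of that coordinate would violate this bound. The upper bound is in the spirit of Siegel \cite{Sie55}. We also use small translations of the hull, as in the theorem of Cartan and Thullen \cite{CT32}.

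Our second goal is to treat spaces with boundary. Here the exhaustion in the definition of a Stein space has to allow Liu's spaces, as in \cite{MP21}.

\begin{introthm}[Theorem \ref{thm boundary}]\label{intro2}
A rigid space $X$ over $k$ is Stein if and only if $H^q(X,\cF)=0$ for all coherent sheaves $\cF$ and all $q\geq1$. If $X$ has finite dimension, this holds if and only if $X$ is holomorphically separable and $H^q(X,\cO_X)=0$ for all $q\geq 1$.
\end{introthm}

The second assertion says that, in finite dimension, holomorphic convexity can be dropped from the characterization in \cite{MP21}. Its complex analogue goes back to Laufer and Siu; see \cite{Vaj10} and the references there. We borrow the use of Koszul complexes from that setting, and combine it with an argument modelled on Shilov's idempotent theorem. We do not know whether the vanishing of $H^1$ alone suffices in the presence of boundary, and we do not treat trivially valued fields or Berkovich spaces that are not strictly analytic.

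\subsection*{Notation and conventions}

We view rigid spaces as Berkovich spaces \cite{Ber90,Ber93}. Thus a \emph{space} is a separated strictly $k$-analytic space that is a countable union of compact subsets. Affinoid domains are strictly affinoid, and sheaves are taken for the G-topology. Spaces without boundary are also known as partially proper spaces. A point $x$ is \emph{rigid} if $\cH(x)$ is finite over $k$. A \emph{closed subspace} is defined by a coherent ideal and need not be reduced. For irreducible components we refer to \cite{Con99}. We fix an algebraic closure $\bar k$ of $k$, with completion $C$.

For a space $X$ we write $A=\cO(X)$, which is a Fréchet algebra. For compact $K\subseteq X$ we put
\[
|a|_K=\max_{x\in K}|a(x)|,\qquad \widehat K=\{x\in X\colon |a(x)|\leq|a|_K\text{ for all }a\in A\}.
\]
Let $\Sigma=\Sigma_X$ be the set of multiplicative seminorms on $A$ that extend the absolute value of $k$, with the topology of pointwise convergence. It is Hausdorff, and evaluation gives a continuous map $\iota\colon X\to\Sigma$. The seminorms bounded by $|\cdot|_K$ form a compact subset $\Sigma(K)$, and $\widehat K=\iota^{-1}(\Sigma(K))$. The space $X$ is \emph{holomorphically separable} if $\iota$ is injective, and \emph{holomorphically convex} if all $\widehat K$ are compact.

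A \emph{character} is a $k$-algebra homomorphism $\chi\colon A\to L$ to a complete algebraically closed extension $L$ of $C$. Every point of $\Sigma$ has the form $|\chi(\cdot)|$ for a character $\chi$, and we denote this point by $\chi$ as well. Since $|\bar k^\times|$ is dense in $\mathbb R_{>0}$, every neighbourhood of $\chi$ contains a set
\begin{equation}\label{eq nbhd}
\Sigma[f,g]=\{\psi\in\Sigma\colon |\psi(f_l)|\leq1\leq|\psi(g_l)|\text{ for }l=1,\dots,r\}
\end{equation}
with $f_l,g_l\in A$ and $|\chi(f_l)|<1<|\chi(g_l)|$ for all $l$.

\section{Stein spaces and the extension property}

\subsection{Review of the theorem of Maculan and Poineau}

A \emph{Liu space} is a compact holomorphically separable space whose structure sheaf is acyclic.

\begin{theorem}[{\cite[Theorems 1.11, 1.12 and A.5]{MP21}}]\label{thm MP}
For a space $X$, the following are equivalent:
\begin{enumerate}[\normalfont(a)]
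\item For every complete extension $L/k$, all coherent sheaves on $X_L$ are acyclic.
\item $X$ is holomorphically separable and holomorphically convex, and $\cO_X$ is acyclic.
\item $X$ has an exhaustion by Liu spaces $X_n$ such that the maps $\cO(X_{n+1})\to\cO(X_n)$ have dense image.
\end{enumerate}
If $X$ has no boundary, then the acyclicity of $\cO_X$ can be omitted from {\normalfont(b)}, and the $X_n$ in {\normalfont(c)} can be taken to be affinoid.
\end{theorem}

We call $X$ \emph{Stein} if these conditions hold. For spaces without boundary this is Kiehl's notion.

\subsection{The extension property}

\begin{definition}
A space $X$ has the \emph{extension property} if $\cO(X)\to\cO(Y)$ is surjective for every closed subspace $Y$. It is \emph{spectrally complete} if for every compact $K\subseteq X$ there is a compact $K^*\subseteq X$ with $\Sigma(K)\subseteq\iota(K^*)$.
\end{definition}

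The extension property passes to closed subspaces, and it holds if $H^1(X,\cI)=0$ for all coherent ideals $\cI$. A space that is holomorphically separable and spectrally complete is holomorphically convex, because $\widehat K$ is then a closed subset of $K^*$.

\begin{lemma}\label{lem sep}
A space with the extension property is holomorphically separable.
\end{lemma}

\begin{proof}
Let $Z\subseteq X\times X$ be the closed subspace defined by the functions $a\otimes1-1\otimes a$ with $a\in A$. A rigid point of $Z$ comes from two $\bar k$-valued points of $X$ at which all $a\in A$ take the same value. These two points coincide, since all functions on the reduced closed subspace formed by their images extend to $X$. Rigid points are dense in $Z$ and the diagonal is closed, so $Z$ is contained in the diagonal as a set.

Suppose that $\iota(x_1)=\iota(x_2)$, and let $\mathfrak p$ be the kernel of this seminorm. Both $\cH(x_1)$ and $\cH(x_2)$ contain the completed fraction field of $A/\mathfrak p$, so they embed over it into a common complete field. This gives a point of $Z$ with projections $x_1$ and $x_2$. Hence $x_1=x_2$.
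\end{proof}

\begin{lemma}\label{lem subspace}
Let $X$ be a space with the extension property.
\begin{enumerate}[\normalfont(i)]
\item For $g\in A$, the kernel of $A\to\cO(V(g))$ is $gA$.
\item Let $Y\subseteq X$ be a spectrally complete closed subspace, let $I_Y$ be the kernel of $A\to\cO(Y)$, and let $K\subseteq X$ be compact. Then there is a compact $K^*\subseteq Y$ such that every $\chi\in\Sigma(K)$ with $\chi(I_Y)=0$ lies in $\iota(K^*)$.
\item If all irreducible components of $X$, with their reduced structure, are spectrally complete, then so is $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiplication by $g$ identifies $g\cO_X$ with the structure sheaf of the closed subspace defined by the annihilator of $g$. Its global sections therefore come from $A$.

(ii) By the open mapping theorem, the quotient seminorm induced by $|\cdot|_K$ on $\cO(Y)=A/I_Y$ is continuous. So it is bounded by a multiple of the maximum of the Banach norms of finitely many affinoid domains of $Y$. Let $K_Y$ be their union. A character as in the statement factors through $\cO(Y)$. Applying the bound to powers of a function shows that it lies in $\Sigma_Y(K_Y)$. Now use the spectral completeness of $Y$.

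(iii) Only finitely many components $Y_1,\dots,Y_s$ meet $K$. The elements of the product $I_{Y_1}\cdots I_{Y_s}$ vanish on $K$. So every $\chi\in\Sigma(K)$ kills this product, and hence one of its factors. Apply (ii) to each $Y_j$.
\end{proof}

\section{Translating characters}\label{sec translation}

In this section and the next, $X$ is a reduced irreducible space of dimension $d\geq1$ that has no boundary and has the extension property. For $\tau\in L^d$ we write $|\tau|=\max_i|\tau_i|$.

\begin{proposition}\label{prop translation}
There are $z_1,\dots,z_d\in A$ and $0\neq\delta\in A$ with the following properties.
\begin{enumerate}[\normalfont(i)]
\item No $z_i$ is algebraic over $k$. If $x\in X$ satisfies $\delta(x)\neq0$ and all $z_i(x)$ are algebraic over $k$, then $x$ is rigid.
\item Let $K$ be a finite union of affinoid domains. There is an $\varepsilon>0$ such that, for every character $\chi\colon A\to L$ in $\Sigma(K)$ and every $\tau\in L^d$ with $|\tau|<\varepsilon$, there is a character $\chi_\tau\colon A\to L$ in $\Sigma(K)$ with
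\[
\chi_\tau(z_i)=\chi(z_i)+\chi(\delta)\tau_i,\qquad |\chi_\tau(a)-\chi(a)|\leq\frac{|\tau|}{\varepsilon}\,|a|_K\quad(a\in A).
\]
\end{enumerate}
\end{proposition}

The proof occupies the next two subsections.

\subsection{The choice of coordinates}

We first pass to a space with a smooth point. If $k$ is perfect, put $q=1$, $k'=k$ and $Y=X$. Otherwise let $p$ be the characteristic of $k$. For every affinoid space $U$ there is a power $q$ of $p$ such that $(U_{k^{1/q}})_{\mathrm{red}}$ is geometrically reduced, and hence generically smooth; see \cite[\S3.3]{Con99} and \cite[\S6]{Duc09}. Choose such a $q$ for one non-empty affinoid domain of $X$, and put $k'=k^{1/q}$ and $Y=(X_{k'})_{\mathrm{red}}$.

In both cases $Y$ is reduced, has pure dimension $d$, and has a smooth rigid point $y'$. The $q$-th power map sends $\cO_{X_{k'}}$ to $\cO_X$, and it kills nilpotent elements because $X$ is reduced. Thus $Y\to X$ is a homeomorphism, and
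\begin{equation}\label{eq frob}
\cO(U)\subseteq\cO(U')\subseteq\cO(U)^{1/q}
\end{equation}
for every affinoid domain $U\subseteq X$ with preimage $U'\subseteq Y$. In particular, rigid points of $Y$ lie over rigid points of $X$. Let $y\in X$ be the image of $y'$.

The extension property, applied to the first infinitesimal neighbourhood of $y$, shows that the $da$ with $a\in A$ span the fibre of $\Omega^1_{X/k}$ at $y$. Hence they span the $d$-dimensional fibre of $\Omega^1_{Y/k'}$ at $y'$. Choose $z_1,\dots,z_d\in A$ whose differentials form a basis of the latter, and let $z\colon Y\to\A^d_{k'}$ be the resulting morphism.

Let $\cJ'\subseteq\cO_Y$ be the annihilator of $\Omega^1_{Y/\A^d}$, and let $\cJ\subseteq\cO_X$ be the coherent ideal generated by the $q$-th powers of sections of $\cJ'$. Then $y\notin V(\cJ)$. The extension property for $V(\cJ)\sqcup\{y\}$ gives $\delta_0\in\cJ(X)$ with $\delta_0(y)=1$. We put
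\[
\delta=\delta_0^2,\qquad Y^0=\{\delta_0\neq0\}\subseteq Y.
\]
The function $\delta_0$ annihilates $\Omega^1_{Y/\A^d}$. So on $Y^0$ the $dz_i$ generate $\Omega^1_{Y/k'}$, and $z$ is étale there by the Jacobian criterion. This proves Proposition \ref{prop translation}(i). Since $X$ is irreducible, $V(\delta_0)$ has dimension less than $d$. As $Y$ is reduced, a function on an affinoid domain $U\subseteq Y$ is therefore determined by its restriction to $U\cap Y^0$.

\subsection{Convergence of the Taylor series}

Let $t=(t_1,\dots,t_d)$ be variables. Since $z$ is étale on $Y^0$, for every affinoid domain $V\subseteq Y^0$ there is a unique $k'$-algebra homomorphism
\[
\varphi=\sum_m\varphi_mt^m\colon\cO(V)\to\cO(V)[[t]]
\]
with $\varphi_0=\mathrm{id}$ and $\varphi(z_i)=z_i+\delta t_i$. These maps commute with restriction. The next lemma is a form of Tougeron's implicit function theorem \cite{Tou72}.

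\begin{lemma}\label{lem taylor}
Let $U\subseteq Y$ be an affinoid domain. There is an $\varepsilon>0$ such that, for all $b\in\cO(U)$ and all $m$, the function $\varphi_m(b)$ extends from $U\cap Y^0$ to $U$ and satisfies $|\varphi_m(b)|_U\,\varepsilon^{|m|}\leq|b|_U$.
\end{lemma}

\begin{proof}
Write $S=\cO(U)=k'\langle T_1,\dots,T_N\rangle/I$. Let $x_j\in S$ be the class of $T_j$, and let $Z_i$ be a lift of $z_i$. Since $\delta_0$ annihilates $\Omega^1_{Y/\A^d}$, there are $h_j\in I$ and $a_{ji}\in S$ such that
\[
\delta_0\,dT_j=dh_j+\sum_ia_{ji}\,dZ_i\qquad\text{in }\bigoplus_l S\,dT_l .
\]
Consequently the series
\[
G_j(u)=h_j(x+u)+\sum_ia_{ji}\bigl(Z_i(x+u)-z_i\bigr)\in S\langle u_1,\dots,u_N\rangle
\]
is the sum of $\delta_0u_j$ and terms of degree at least $2$. Thus $G_j(\delta_0v)=\delta\cdot(v_j+H_j(v))$, where $H_j\in S[[v]]$ has order at least $2$ and a positive radius of convergence.

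For small $\varepsilon$, the contraction principle solves the system
\[
v_j+H_j(v)=\sum_ia_{ji}t_i
\]
in the Banach algebra $S\{\varepsilon^{-1}t\}$ of series that converge on the polydisc of radius $\varepsilon$. The solution has no constant term, and we may assume that $\|\delta_0v_j\|\leq1$.

Let $V\subseteq U\cap Y^0$ be affinoid. Both $u=\delta_0v$ and $u=\varphi(x)-x$ solve the system $G_j(u)=\delta\sum_ia_{ji}t_i$ in $\cO(V)[[t]]$, and neither has a constant term. The linear part of $G$ is invertible on $V$, so the two solutions agree. Hence $h(x+\delta_0v)$ restricts to $\varphi(h(x))$ on $V$ for every $h\in k'\langle T\rangle$. In particular $h(x+\delta_0v)=0$ for $h\in I$. We obtain a bounded homomorphism $S\to S\{\varepsilon^{-1}t\}$ that extends $\varphi$. It does not increase spectral seminorms, which is the asserted estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop translation}{\normalfont(ii)}]
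The extensions in Lemma \ref{lem taylor} are unique, so they glue to a homomorphism $\varphi\colon\cO(Y)\to\cO(Y)[[t]]$. There is an $\varepsilon>0$ with $|\varphi_m(b)|_K\,\varepsilon^{|m|}\leq|b|_K$ for all $b$ and $m$. By \eqref{eq frob}, the formula $\chi(b)=\chi(b^q)^{1/q}$ extends $\chi$ to a homomorphism $\cO(Y)\to L$ that is bounded by $|\cdot|_K$. Then
\[
\chi_\tau(a)=\sum_m\chi(\varphi_m(a))\,\tau^m
\]
converges for $|\tau|<\varepsilon$ and has the required properties.
\end{proof}

\section{The density theorem}\label{sec density}

We keep $X$, $z_1,\dots,z_d$ and $\delta$ as in Section \ref{sec translation}. We write $K\Subset K'$ if $K$ and $K'$ are finite unions of affinoid domains and $K$ lies in the topological interior of $K'$. Since $X$ has no boundary, every point has a basis of affinoid neighbourhoods. So any relation $K\Subset K'$ can be refined to $K\Subset K''\Subset K'$.

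\begin{theorem}\label{thm density}
Let $K\Subset K'$. Every $\chi\in\Sigma(K)$ with $\chi(\delta)\neq0$ lies in the closure of the set of those $\psi\in\Sigma(K')$ for which $\psi(\delta)\neq0$ and $\psi(z_1),\dots,\psi(z_d)\in\bar k$.
\end{theorem}

\subsection{Reduction to a single coordinate}

For a character $\psi$ and $a\in A$, put
\[
r_\psi(a)=\inf_{c\in\bar k}|\psi(a)-c|.
\]
Let $P^{[j]}$ denote the $j$-th divided derivative of a polynomial $P$. By the theory of Newton polygons, $r_\psi(a)<\eta$ if and only if some non-constant $P\in k[T]$ satisfies
\[
|\psi(P(a))|<\max_{j\geq1}|\psi(P^{[j]}(a))|\,\eta^j .
\]
Thus $r_\psi(a)$ depends only on the point $\psi\in\Sigma$, and $r_\psi(a)<\eta$ is an open condition on $\psi$.

\begin{proposition}\label{prop key}
Let $K\Subset K'$, let $\chi\in\Sigma(K)$ with $\chi(\delta)\neq0$, and let $N\subseteq\Sigma$ be a neighbourhood of $\chi$. For every $i$ and every $\eta>0$ there is a $\psi\in N\cap\Sigma(K')$ with $r_\psi(z_i)<\eta$.
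\end{proposition}

We postpone the proof and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm density}]
Let $a_1,\dots,a_s\in A$ with $a_1=\delta$, and let $0<\gamma<|\chi(\delta)|$. Let $N(\gamma)$ be the set of $\psi$ such that $|\psi(a_l)|$ differs from $|\chi(a_l)|$ by less than $\gamma$ for all $l$. These sets form a neighbourhood basis of $\chi$, and $\psi(\delta)\neq0$ on each of them. We must find a point of $N(\gamma)\cap\Sigma(K')$ at which all $z_i$ have values in $\bar k$.

Let $\varepsilon$ be attached to $K'$ by Proposition \ref{prop translation}. Choose $0<\varepsilon_0<\varepsilon$ with $(\varepsilon_0/\varepsilon)\max_l|a_l|_{K'}<\gamma/2$, and put $\eta=\varepsilon_0|\chi(\delta)|/2$. Choose $K=K_0\Subset K_1\Subset\dots\Subset K_d=K'$. Applying Proposition \ref{prop key} successively to $z_1,\dots,z_d$, we find points $\chi_j\in\Sigma(K_j)$ in the open sets
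\[
N(\gamma/2)\cap\{\psi\colon r_\psi(z_i)<\eta\text{ for }i\leq j\}.
\]
Choose $c_i\in\bar k$ with $|\chi_d(z_i)-c_i|<\eta$, and put $\tau_i=(c_i-\chi_d(z_i))/\chi_d(\delta)$. Since $|\chi_d(\delta)|>|\chi(\delta)|/2$, we have $|\tau|<\varepsilon_0$. The character $(\chi_d)_\tau$ lies in $N(\gamma)\cap\Sigma(K')$ and sends $z_i$ to $c_i$.
\end{proof}

\subsection{The upper bound}

\begin{definition}
Let $F$ be $k$ or $C$, let $E$ be a seminormed $F$-vector space, and let $\lambda\colon E\to L$ be $F$-linear. We say that $\lambda$ has \emph{order at most $d$} if there are a constant $c$ and $F$-subspaces $L_n\subseteq L$, for $n\geq1$, such that
\[
\dim_FL_n\leq cn^d\qquad\text{and}\qquad\dist(\lambda(e),L_n)\leq2^{-n}\|e\|\quad\text{for all }e\in E.
\]
\end{definition}

It suffices to have the second bound with $c'\theta^n$ in place of $2^{-n}$, for some $c'$ and some $\theta<1$, since one can replace $n$ by a fixed multiple of $n$.

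\begin{lemma}\label{lem upper}
Let $K\Subset K'$, and let $\chi\colon A\to L$ be a character in $\Sigma(K)$ with $L$ spherically complete. Then $\chi$ has order at most $d$ with respect to $|\cdot|_{K'}$.
\end{lemma}

\begin{proof}
Let $x\in K$, let $V\subseteq K'$ be an affinoid neighbourhood of $x$, and let $\pi=(\pi_1,\dots,\pi_d)\colon V\to\D^d$ be a finite morphism to the closed unit polydisc. Since $X$ has no boundary, $x$ is an inner point of $V$. So the residue classes of the $\pi_l(x)$ are algebraic over the residue field of $k$ \cite[\S2.5]{Ber90}. Replacing each $\pi_l$ by a suitable monic polynomial in $\pi_l$ with integral coefficients, we keep $\pi$ finite and achieve $|\pi_l(x)|<1$. (This is the presentation of formal fibres over the open polydisc used in \cite[Lemma 4.2.2]{Bey97} and \cite[Lemma 2.2]{Mal23}.)

By compactness there are finitely many such pairs $(V_j,\pi^{(j)})$ and a $\theta<1$ such that the sets $U_j=\{x\in V_j\colon|\pi^{(j)}(x)|\leq\theta\}$ cover $K$. Give $E=\bigoplus_j\cO(V_j)$ the seminorm $\max_j|\cdot|_{U_j}$.

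Choose finitely many generators $e_{js}$ of $\cO(V_j)$ as a module over $\cO(\D^d)$. As $V_j$ is reduced, its supremum norm is equivalent to its Banach norm \cite[6.2.4/1]{BGR84}. By the open mapping theorem, there is a constant $c'$ such that every $a\in A$ has expansions
\[
a|_{V_j}=\sum_{s,m}c_{jsm}\,(\pi^{(j)})^me_{js},\qquad c_{jsm}\in k,\quad|c_{jsm}|\leq c'|a|_{K'}.
\]
Let $E_n\subseteq E$ be spanned by the $(\pi^{(j)})^me_{js}$ with $|m|<n$. Then $\dim E_n=O(n^d)$, and the image of $a$ in $E$ lies within $c''\theta^n|a|_{K'}$ of $E_n$, for a constant $c''$.

We have $|\chi(a)|\leq\max_j|a|_{U_j}$. Since $L$ is spherically complete, Ingleton's Hahn--Banach theorem \cite[Chapter 4]{vR78} extends $\chi$ from the image of $A$ to a $k$-linear map $\lambda\colon E\to L$ of norm at most $1$. The spaces $L_n=\lambda(E_n)$ give the required bound.
\end{proof}

This bound survives localization. In the situation of Lemma \ref{lem upper}, let $f_l,g_l\in A$ satisfy $|\chi(f_l)|<1<|\chi(g_l)|$ for $l=1,\dots,r$. Let $B$ be the separated completion of $A\otimes_kC$ for the tensor product seminorm defined by $|\cdot|_{K'}$. Let
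\begin{equation}\label{eq R}
R=B\langle T_1,\dots,T_r,S_1,\dots,S_r\rangle\big/\,\overline{(T_l-f_l,\ g_lS_l-1)_l}\,,
\end{equation}
with the quotient norm. Then $\chi$ extends to a contractive $C$-algebra homomorphism $R\to L$, which we again call $\chi$. Every point of the Berkovich spectrum $\cM(R)$ restricts to a point of $\Sigma(K')\cap\Sigma[f,g]$.

\begin{lemma}\label{lem local}
The $C$-linear map $\chi\colon R\to L$ has order at most $d$.
\end{lemma}

\begin{proof}
Taking $C$-spans in Lemma \ref{lem upper} shows that $\chi\colon B\to L$ has order at most $d$ over $C$. Let $L_n$ be the corresponding subspaces. Choose $\theta<1$ with $|\chi(f_l)|,|\chi(g_l)|^{-1}\leq\theta$ for all $l$, and put $G=g_1\cdots g_r$. Given $u=\sum b_{\mu\nu}T^\mu S^\nu\in B\langle T,S\rangle$, put
\[
b=\sum_{|\mu|+|\nu|<n}b_{\mu\nu}f^\mu\prod_lg_l^{\,n-\nu_l}\in B.
\]
Then
\[
|\chi(u)-\chi(G)^{-n}\chi(b)|\leq\theta^n\|u\|\qquad\text{and}\qquad\|b\|\leq c_0^n\|u\|,
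\]
where $c_0$ depends only on the $f_l$ and $g_l$. Choose an integer $s\geq1$ with $2^{-s}c_0\leq\theta$. Since $|\chi(G)|\geq1$, the element $\chi(u)$ lies within $\theta^n\|u\|$ of the subspace $\chi(G)^{-n}L_{sn}$, whose dimension is $O(n^d)$. Taking the infimum over the lifts $u$ of an element of $R$ finishes the proof.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition \ref{prop key}]
We may assume that $i=1$ and that $N=\Sigma[f,g]$ is as in \eqref{eq nbhd}. Suppose that
\begin{equation}\label{eq contra}
r_\psi(z_1)\geq\eta\qquad\text{for all }\psi\in N\cap\Sigma(K').
\end{equation}

\emph{Step 1: making $\chi$ generic.} Let $\chi$ take values in $L_0$. For small $\varepsilon'>0$, give $L_0(\tau_1,\dots,\tau_d)$ the Gauss norm of radius $\varepsilon'$, and embed it into an algebraically closed spherically complete field $L$. If $\varepsilon'$ is small enough, the character $\chi_\tau\in\Sigma(K)$ of Proposition \ref{prop translation} still satisfies $|\chi_\tau(f_l)|<1<|\chi_\tau(g_l)|$. We replace $\chi$ by $\chi_\tau$. Then
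\[
\chi(z_l)=\alpha_l+\beta\tau_l\qquad\text{with }\alpha_l\in L_0,\ \beta\in L_0^\times.
\]
Write $z'=(z_2,\dots,z_d)$. There is a constant $c_1\geq1$ such that, for all $n\geq1$ and all $\beta_m\in L_0(\tau_1)$,
\begin{equation}\label{eq generic}
\Bigl|\sum_{m\in\{0,\dots,n\}^{d-1}}\beta_m\,\chi(z')^m\Bigr|\geq c_1^{-n}\max_m|\beta_m|.
\end{equation}
Indeed, the left-hand side is the Gauss norm of radius $|\beta|\varepsilon'$ with centre $(\alpha_2,\dots,\alpha_d)$. Moving the centre to $0$ and the radius to $1$ changes such a norm by a factor that is at most exponential in the degree.

Form the Banach algebra $R$ of \eqref{eq R}. By Lemma \ref{lem local} there are a constant $c$ and $C$-subspaces $L_n\subseteq L$ with
\begin{equation}\label{eq order}
\dim_CL_n\leq cn^d,\qquad\dist(\chi(e),L_n)\leq2^{-n}\|e\|\quad(e\in R).
\end{equation}
Put $\rho=r_\chi(z_1)\geq\eta$ and $\kappa=\eta/(2\rho)<1$. All of these data are now fixed.

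\emph{Step 2: rational functions with many poles.} Let $M\geq1$ be an integer. Choose $\lambda\in C$ with $\rho<|\lambda|\leq2^{1/M}\rho$, and choose $\xi\in C$ with $|\chi(z_1)-\xi|\leq|\lambda|$. Put $w=(z_1-\xi)/\lambda\in R$. By \eqref{eq contra}, we have $|w-\gamma|\geq\kappa$ on $\cM(R)$ for every $\gamma\in C$. Hence $w-\gamma$ is a unit of $R$ \cite[Corollary 1.2.4]{Ber90}.

The residue field of $C$ is infinite, so we can choose $\gamma_1,\dots,\gamma_M\in C$ of absolute value at most $1$ with distinct residue classes. Let $P=\prod_s(w-\gamma_s)\in R^\times$. We claim that
\[
|w^j/P|\leq\kappa^{-1}\quad\text{on }\cM(R)\qquad\text{for }0\leq j\leq M.
\]
Where $|w|>1$, we have $|P|=|w|^M$. Where $|w|\leq1$, at most one factor of $P$ has absolute value less than $1$, so $|P|\geq\kappa$. This proves the claim.

It follows that $w^j/P$ has spectral radius at most $\kappa^{-1}$ in $R$ \cite[Theorem 1.3.1]{Ber90}. For $0\leq j\leq Mn$, the element $w^j/P^n$ is a product of $n$ factors from the finite set $\{1/P,\dots,w^M/P\}$. Its norm is therefore at most $D_M(2/\kappa)^n$, where $D_M$ does not depend on $n$ or $j$. Consider
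\[
e_{jm}=w^jz'^mP^{-n}\in R,\qquad0\leq j\leq Mn,\quad m\in\{0,\dots,n\}^{d-1}.
\]
We have shown that
\begin{equation}\label{eq norm}
\|e_{jm}\|\leq D_M\,c_2^n,
\end{equation}
with a constant $c_2\geq1$ that does not depend on $M$.

\emph{Step 3: their values at $\chi$.} We have $|\chi(w)|\leq1$, and so $|\chi(P)|\leq1$. By the definition of $\rho$, every $\gamma\in C$ satisfies $|\chi(w)-\gamma|\geq\rho/|\lambda|\geq2^{-1/M}$. Hence
\[
|\chi(w)-\gamma|\geq2^{-1/M}\max(1,|\gamma|).
\]
Factoring a polynomial $h\in C[T]$ of degree at most $Mn$, we obtain $|h(\chi(w))|\geq2^{-n}\|h\|$, where $\|h\|$ is the largest absolute value of a coefficient. Since $\chi(w)\in L_0(\tau_1)$, we can combine this with \eqref{eq generic} to get
\begin{equation}\label{eq lower}
\Bigl|\sum_{j,m}\gamma_{jm}\,\chi(e_{jm})\Bigr|\geq(2c_1)^{-n}\max_{j,m}|\gamma_{jm}|\qquad\text{for all }\gamma_{jm}\in C.
\end{equation}

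\emph{Step 4: counting dimensions.} Choose an integer $s$ with $2^s>2c_1c_2$. It does not depend on $M$. By \eqref{eq order} and \eqref{eq norm}, for all sufficiently large $n$ there are $\ell_{jm}\in L_{sn}$ with
\[
|\chi(e_{jm})-\ell_{jm}|<(2c_1)^{-n}.
\]
By \eqref{eq lower} and the ultrametric inequality, the $\ell_{jm}$ are linearly independent over $C$. Therefore
\[
Mn^d\leq(Mn+1)(n+1)^{d-1}\leq\dim_CL_{sn}\leq cs^dn^d.
\]
So $M\leq cs^d$. Since $M$ was arbitrary, this is a contradiction.
\end{proof}

\section{The criterion for spaces without boundary}

\begin{proposition}\label{prop complete}
A space without boundary that has the extension property is spectrally complete.
\end{proposition}

\begin{proof}
By Lemma \ref{lem subspace}(iii), it suffices to treat a reduced irreducible space $X$. We use induction on its dimension $d$. If $d=0$, then $A$ is a finite extension of $k$ and $\Sigma$ is a point. Let $d\geq1$. By the induction hypothesis and Lemma \ref{lem subspace}(iii), $V(g)$ is spectrally complete for every non-zero $g\in A$.

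Choose $z_1,\dots,z_d,\delta$ as in Proposition \ref{prop translation}. Every compact set lies in a set $K$ that is part of a pair $K\Subset K'$, so we consider such a pair. By Lemma \ref{lem subspace}(i) and (ii), there is a compact set $K_1^*$ such that every $\chi\in\Sigma(K)$ with $\chi(\delta)=0$ lies in $\iota(K_1^*)$.

We claim that the rigid points of $\widehat{K'}$ lie in a compact set $K_2^*$. Otherwise there is a sequence of distinct rigid points $y_n\in\widehat{K'}$ that leaves every compact set. These points form a closed subspace with ring of functions $\prod_n\cH(y_n)$. By the extension property there is an $a\in A$ with $|a(y_n)|\to\infty$. This contradicts $|a(y_n)|\leq|a|_{K'}$.

Now let $\psi\in\Sigma(K')$ satisfy $\psi(\delta)\neq0$ and $\psi(z_i)\in\bar k$ for all $i$. Let $Q$ be the minimal polynomial of $\psi(z_1)$ over $k$. Then $g=Q(z_1)$ is non-zero by Proposition \ref{prop translation}(i), and $\psi(g)=0$. By Lemma \ref{lem subspace}(i) and (ii), we have $\psi=\iota(y)$ for a point $y\in V(g)$. This point lies in $\widehat{K'}$, and it is rigid by Proposition \ref{prop translation}(i). So $\psi\in\iota(K_2^*)$.

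The set $\iota(K_2^*)$ is compact, hence closed in $\Sigma$. By Theorem \ref{thm density} it contains every $\chi\in\Sigma(K)$ with $\chi(\delta)\neq0$. Thus $\Sigma(K)\subseteq\iota(K_1^*\cup K_2^*)$.
\end{proof}

\begin{theorem}\label{thm main}
For a space $X$ without boundary, the following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $X$ is Stein.
\item $H^1(X,\cI)=0$ for every coherent ideal $\cI\subseteq\cO_X$.
\item $X$ has the extension property.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Kiehl's Theorem B, and (ii)$\Rightarrow$(iii) follows from the long exact cohomology sequence. Assume (iii). Then $X$ is holomorphically separable by Lemma \ref{lem sep} and spectrally complete by Proposition \ref{prop complete}. So it is holomorphically convex, and it is Stein by Theorem \ref{thm MP}.
\end{proof}

\section{The criterion for spaces with boundary}

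From now on, $X$ may have boundary. Lemma \ref{lem upper} is then unavailable, and we use the higher cohomology of $\cO_X$ instead.

\subsection{Base change and Koszul complexes}

The following lemma is a variant of \cite[Theorem A.5]{MP21}. We include the short proof.

\begin{lemma}\label{lem base change}
Suppose that $\cO_X$ is acyclic. Let $E$ be a Tate algebra over $k$ or a complete extension field of $k$, and put $X_E=X\times\cM(E)$. Then $\cO_{X_E}$ is acyclic and $\cO(X_E)=A\ctens_kE$.
\end{lemma}

\begin{proof}
Let $\check C^\bullet$ be the Čech complex of a countable admissible affinoid covering of $X$. Then $0\to A\to\check C^0\to\check C^1\to\cdots$ is an exact complex of Fréchet spaces, so each differential is open onto its image. The corresponding Čech complex of $X_E$ is $\check C^\bullet\ctens E$.

Each element of $\check C^q\ctens E$ lies in $\check C^q\ctens E_0$ for a closed subspace $E_0\subseteq E$ of countable type. Completed tensor products over $k$ preserve closed embeddings \cite[\S3]{Gru66}. So it suffices to show that the complex stays exact after applying $\ctens\,E_0$. The space $E_0$ is either finite-dimensional or isomorphic to the space of null sequences in $k$ \cite[\S2.8.2]{BGR84}. The first case is clear. In the second case, $\check C^q\ctens E_0$ is the space of null sequences in $\check C^q$, and null sequences lift along open surjections of Fréchet spaces.
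\end{proof}

\begin{lemma}\label{lem koszul}
Let $Z$ be a space with $\cO_Z$ acyclic, and let $h_1,\dots,h_n\in\cO(Z)$. Suppose that the Koszul complex of $h_1,\dots,h_n$ is a resolution of the structure sheaf of $W=V(h_1,\dots,h_n)$. Then $\cO(W)=\cO(Z)/(h_1,\dots,h_n)$. In particular, functions without a common zero generate the unit ideal.
\end{lemma}

\begin{proof}
The resolution is finite and its terms are acyclic. By induction from its left end, all of its syzygy sheaves are acyclic. So it stays exact on global sections.
\end{proof}

\subsection{Holomorphic convexity}

\begin{proposition}\label{prop acyclic}
Let $X$ be a holomorphically separable space of finite dimension such that $\cO_X$ is acyclic. For every compact $K\subseteq X$, the hull $\widehat K$ is compact and $\Sigma(K)=\iota(\widehat K)$. In particular, $X$ is spectrally complete.
\end{proposition}

\begin{proof}
Let $\chi\colon A\to L$ be a character in $\Sigma(K)$. By Lemma \ref{lem base change}, it extends to a continuous $L$-algebra homomorphism $\cO(X_L)\to L$. Let $\mathfrak m$ be the kernel, which is a Fréchet space.

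Suppose that $\mathfrak m$ has no common zero in $X_L$. A non-empty closed subspace $Z\subseteq X_L$ has countably many irreducible components; choose a point on each. The elements of $\mathfrak m$ that vanish at one such point form a proper closed subspace of $\mathfrak m$. By Baire's theorem, some $h\in\mathfrak m$ vanishes at none of these points, and then $\dim(Z\cap V(h))<\dim Z$. Starting from $Z=X_L$ and repeating this, we obtain finitely many elements of $\mathfrak m$ without a common zero. By Lemma \ref{lem koszul} they generate the unit ideal, which is absurd.

So $\mathfrak m$ has a common zero. Its image $x\in X$ satisfies $|a(x)|=|\chi(a)|$ for all $a\in A$, because $a-\chi(a)\in\mathfrak m$. This proves that $\Sigma(K)=\iota(\widehat K)$.

It remains to show that $\widehat K$ is compact. Let $y\in\widehat K$, and let $U$ be a compact neighbourhood of $y$ in $X$. We claim that $\iota(y)$ has an open neighbourhood $N_y$ in $\Sigma(K)$ with $\iota^{-1}(N_y)\subseteq U$. Granting this, finitely many $N_y$ cover the compact set $\Sigma(K)=\iota(\widehat K)$. Then the closed set $\widehat K$ lies in a finite union of compact sets, and we are done.

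Let $\partial U$ be the topological boundary of $U$. Since $\iota$ is injective, the compact set $\iota(\partial U)$ does not contain $\iota(y)$. Hence there are $f_l,g_l\in A$ with $|f_l(y)|<1<|g_l(y)|$ for $l=1,\dots,r$ such that the analytic domain
\[
W=\{x\in X\colon|f_l(x)|\leq1\leq|g_l(x)|\text{ for all }l\}
\]
does not meet $\partial U$. Thus $W\cap U$ is open and closed in $W$. Let $e\in\cO(W)$ be the idempotent that equals $1$ exactly on $W\cap U$.

The domain $W$ is isomorphic to the closed subspace of $X\times\D^{2r}$ defined by the functions $T_l-f_l$ and $g_lS_l-1$. Their Koszul complex is a resolution. Indeed, for an affinoid algebra $E$ and $f,g\in E$, the elements $T-f$ and $gT-1$ are non-zero-divisors in $E\langle T\rangle$, and the quotients are again affinoid. By Lemmas \ref{lem base change} and \ref{lem koszul}, we can therefore write
\[
e=\sum_{\mu,\nu}a_{\mu\nu}f^\mu g^{-\nu}\qquad\text{with }a_{\mu\nu}\to0\text{ in }A.
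\]
The $a_{\mu\nu}$ tend to zero uniformly on $K$, and hence on $\widehat K$. Truncating the series and putting $G=g_1\cdots g_r$, we find $b\in A$ and $n\geq0$ such that
\[
|e-bG^{-n}|<\tfrac12\qquad\text{on }W\cap\widehat K.
\]
So a point $x\in W\cap\widehat K$ lies in $U$ if and only if $|b(x)|>\frac12|G(x)|^n$. The set
\[
N_y=\bigl\{\psi\in\Sigma(K)\colon|\psi(f_l)|<1<|\psi(g_l)|\text{ for all }l,\ \ |\psi(b)|>\tfrac12|\psi(G)|^n\bigr\}
\]
has the required properties.
\end{proof}

\begin{theorem}\label{thm boundary}
A space $X$ is Stein if and only if all coherent sheaves on $X$ are acyclic. A space of finite dimension is Stein if and only if it is holomorphically separable and its structure sheaf is acyclic.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{thm MP}. The condition in the second assertion is sufficient by Proposition \ref{prop acyclic} and Theorem \ref{thm MP}.

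Suppose that all coherent sheaves on $X$ are acyclic. Then $X$ has the extension property, so it is holomorphically separable by Lemma \ref{lem sep}. Each reduced irreducible component $Y$ of $X$ has finite dimension and is holomorphically separable. Moreover $\cO_Y$ is acyclic, since it is a coherent sheaf on $X$. By Proposition \ref{prop acyclic}, $Y$ is spectrally complete. By Lemma \ref{lem subspace}(iii), so is $X$. Hence $X$ is holomorphically convex, and it is Stein by Theorem \ref{thm MP}.
\end{proof}

\subsection{Some consequences}

Combining our two theorems with Theorem \ref{thm MP}(a) gives the following statements about cohomology alone.

\begin{corollary}
Let $X$ be a space and let $L/k$ be a complete extension field.
\begin{enumerate}[\normalfont(i)]
\item If all coherent sheaves on $X$ are acyclic, then so are all coherent sheaves on $X_L$.
\item If $X$ has no boundary and the functor of global sections is exact on coherent sheaves on $X$, then $H^q(X_L,\cF)=0$ for all coherent sheaves $\cF$ on $X_L$ and all $q\geq1$.
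\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), $X$ is Stein by Theorem \ref{thm boundary}. In case (ii), $X$ has the extension property and is Stein by Theorem \ref{thm main}.
\end{proof}

\end{document}
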